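\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\UU}{\mathfrak U}
\newcommand{\eps}{\varepsilon}
\newcommand{\ro}{\varrho}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dist}{dist}

\title[Analytic cohomology and strict approximation]
{Analytic cohomology in a Banach space with the strict approximation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that the identity of a separable Banach space $X$ can be reached from the
finite rank operators by repeatedly taking pointwise limits of sequences. This is
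Schwartz's strict approximation property. We prove that every cohesive sheaf, and so
every (S)-sheaf, over a pseudoconvex open subset of $X$ is acyclic and has a global
complete resolution. This was known when one limit suffices, that is, under the
bounded approximation property. The new cases include the space of Figiel and
Johnson. For an arbitrary separable Banach space we prove plurisubharmonic domination,
and give a necessary and sufficient condition for the two conclusions in terms of
vector bundles.

\smallskip\noindent
MSC 2020: 32L20 (32L05, 32L10, 46B28, 46G20).

\noindent
Key words: Theorems A and B, cohesive sheaves, Schauder decompositions, strict
approximation property.
\end{abstract}

\maketitle

\section{INTRODUCTION.}

By Cartan's Theorems A and B, a coherent analytic sheaf on a Stein manifold is generated
by its global sections and has no higher cohomology. Over a Banach space one works
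instead with sheaves that locally have a suitable infinite resolution by the sheaves
$\OO^Z$ of holomorphic functions with values in Banach spaces $Z$. These are the
(S)-sheaves of Patyi \cite{P1} and, in the formulation of Lempert and Patyi \cite{LP},
the cohesive sheaves; see \S4.

The main theorem of \cite{P1}, Theorem 1.3 there, gives Theorems A and B for such
sheaves over pseudoconvex open sets. It assumes a Schauder basis and plurisubharmonic
domination. In the terminology of Lempert \cite{L2}, \emph{plurisubharmonic}
(respectively \emph{holomorphic}) \emph{domination} holds in $\Omega$ if every locally
upper bounded function on $\Omega$ is majorized by a continuous plurisubharmonic function
(respectively by $\|H\|$, with $H$ a holomorphic map into a Banach space). The domination
hypothesis was later verified.

\begin{theorem}[Lempert, Patyi]\label{known}
Let $\Omega$ be a pseudoconvex open subset of a Banach space with a Schauder basis.

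{\rm(a) (\cite{LP}, \cite[Thm.~1.2]{P3})} Every cohesive sheaf $S$ over $\Omega$ has a
complete resolution over $\Omega$, and $H^q(\Omega,S)=0$ for $q\ge1$.

{\rm(b) (\cite{P4})} Holomorphic domination holds in $\Omega$.
\end{theorem}

Both statements extend to separable spaces with the bounded approximation property
\cite{P2,P3,P4}, which are the complemented subspaces of spaces with a basis \cite{Pe}.
We know of no published version of Theorem B for a larger class of Banach spaces.

For a separable Banach space $X$ let $\mathcal A(X)$ be the smallest set of bounded
operators on $X$ that contains the finite rank operators and is closed under pointwise
limits of sequences. Then $X$ has the \emph{strict approximation property} if
$1\in\mathcal A(X)$. This agrees with the definition of Schwartz \cite{S}, since on bounded
sets of operators the topology of compact convergence is metrizable and equals that
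of pointwise convergence. The bounded approximation property asks that $1$ be reached
by a single limit. The strict one allows any number of successive limits, even
transfinitely many, with no common bound on the norms. It implies the usual
approximation property. Spaces that have it and fail the bounded one are listed in \S9.

Our main result is the following.

\begin{theorem}\label{main}
Let $X$ be a separable Banach space with the strict approximation property,
$\Omega\subset X$ pseudoconvex open, and $S$ a cohesive sheaf or an (S)-sheaf over $\Omega$.

{\rm(a)} $H^q(\Omega,S)=0$ for every $q\ge1$.

{\rm(b)} There is a completely exact sequence $0\to K\to\OO^{Z_1}\to S\to0$ over $\Omega$,
with $Z_1$ a Banach space and $K$ of the same kind as $S$.

{\rm(c)} There is a complete resolution
$\cdots\to\OO^{Z_2}\to\OO^{Z_1}\to S\to0$ over $\Omega$.
\end{theorem}

Part of the proof needs no approximation property. A \emph{frame} of a holomorphic Banach
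vector bundle $E\to U$ will mean a holomorphic bundle map $U\times Z\to E$, with $Z$ a
Banach space, that has a holomorphic right inverse. We say that $X$ has
\emph{property} (V) if every holomorphic Banach vector bundle $E$ over a pseudoconvex open
$U\subset X$ has a frame and satisfies $H^1(U,\OO^E)=0$.

\begin{theorem}\label{general}
Let $X$ be any separable Banach space.

{\rm(a)} Plurisubharmonic domination holds in every pseudoconvex open subset of $X$.

{\rm(b)} The conclusions of Theorem \ref{main} hold for all cohesive sheaves over all
pseudoconvex open subsets of $X$ if and only if $X$ has property {\rm(V)}.
\end{theorem}

Part (a) was proved for convex sets in \cite{P2,P3}, and left open in general in
\cite[\S1]{P3}. We also record a geometric consequence.

\begin{theorem}\label{geom}
Let $X,\Omega$ be as in Theorem \ref{main}, $M\subset\Omega$ a closed split complex
submanifold, and $Z$ a Banach space.

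{\rm(a)} The sheaf $I^Z\subset\OO^Z$ of germs vanishing on $M$ is cohesive and acyclic.

{\rm(b)} Every holomorphic map $M\to Z$ extends holomorphically to $\Omega$.

{\rm(c)} $M$ is the zero set of a holomorphic map from $\Omega$ to a Banach space.
\end{theorem}

We prove (V) by transfinite induction over spaces built by iterated Schauder
decompositions. The exhaustions are those of \cite{L1,L2}, except that their bases are
infinite dimensional. One therefore has to approximate unbounded sections of bundles,
uniformly on noncompact sets. The main point is that this approximation can be
\emph{deduced} from Theorem B at the preceding stage of the induction (\S6). The
amalgamation and the Koszul complex in \S5 come from \cite{P1,LP}, and the former goes
back to Leiterer \cite{Lt}. Other debts are noted where they occur.

Banach spaces are complex, $B_X$ is the open unit ball, and $W=C[0,1]$. Every separable
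Banach space embeds isometrically in $W$. So a holomorphic map on a separable domain may
be taken $W$-valued when only its norm matters. \emph{Bundle} means locally trivial
holomorphic Banach vector bundle, and \emph{psh} means plurisubharmonic. Pseudoconvex
sets are open, and possibly disconnected or empty. For their standard properties see
\cite{Mu}.

\section{ITERATED DECOMPOSITIONS.}

We first restate the strict approximation property in a form suited to induction.

Let $\DD_0$ be the class of finite dimensional spaces. For an ordinal $\alpha>0$ let
$\DD_\alpha$ consist of the Banach spaces with a Schauder decomposition
$\bigoplus_{n\ge1}X_n$ in which each $X_n$ lies in some $\DD_\beta$, $\beta<\alpha$.
Zero summands are allowed. These classes of separable spaces increase with $\alpha$, and
we denote their union by $\DD$. By induction each $\DD_\alpha$ is closed under finite
products, as $\bigoplus(X_n\times X'_n)$ decomposes $X\times X'$. Note that $W\in\DD_1$.

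Given a Schauder decomposition of $X$, we write $P_N$ for the projection on the first $N$
summands, $P_0=0$, $\ro_N=1-P_N$, and $Y_N=P_NX$. We always pass to the equivalent norm
$\sup_{M\le N}\|(P_N-P_M)x\|$, for which all $P_N-P_M$ and $\ro_N$ are contractions.

\begin{proposition}\label{structure}
For separable $X$, the set $\mathcal A(X)$ consists of the operators that factor through a
member of $\DD$. Hence $X$ has the strict approximation property if and only if it is
isomorphic to a complemented subspace of a member of $\DD$.
\end{proposition}

\begin{proof}
If $BA$ factors through a space in $\DD_\alpha$, $\alpha>0$, then $BA=\lim BP_NA$
pointwise. So $BA\in\mathcal A(X)$ by induction on $\alpha$.

For the converse we must show that the operators factoring through $\DD$ are closed
under pointwise limits $T=\lim T_n$. We use the construction of \cite{Pe}. Put $T_0=0$ and
write $T_n-T_{n-1}=B_nA_n$, where $A_n\colon X\to X_n\in\DD$ and $\|A_n\|\le1/n$. Let $Y$ be
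the space of sequences $y_n\in X_n$ such that $\|y_n\|\to0$ and $\sum B_ny_n$ converges,
with the norm
\[
\sup_n\|y_n\|+\sup_N\Big\|\sum_{n\le N}B_ny_n\Big\|.
\]
It is complete, and its coordinate subspaces form a Schauder decomposition with
summands isomorphic to the $X_n$. Thus $Y\in\DD$. The map $x\mapsto(A_nx)\in Y$ is bounded
by the Banach--Steinhaus theorem, and its composite with $(y_n)\mapsto\sum B_ny_n$ is $T$.
\end{proof}

\section{DOMINATION.}

Here we obtain psh domination in all separable spaces, and holomorphic domination in
the spaces of $\DD$. For an open $\Omega\subset X$ put
$d(x)=\min\{1,\dist(x,X\setminus\Omega)\}$. The first proposition is a variant of
\cite[Lemma 2.3]{P3}.

\begin{proposition}\label{peak}
Let $Z$ be separable, $w\colon Z\to\R$ locally upper bounded, and $R>0$. There is a
continuous function $\Lambda\colon Z\times\R\to[0,\infty)$, nondecreasing in the second
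variable, with the following properties.

{\rm(a)} $\Lambda(z,t)\ge w(z)$ if $t\ge0$.

{\rm(b)} $\Lambda(z,t)=0$ if $\|z\|\le R$ and $t\le-1$.

{\rm(c)} $\Lambda(z,u(z))$ is psh if $u$ is a real valued psh function on an open subset
of $Z$.
\end{proposition}

\begin{proof}
Embed $Z$ in $W$ and extend $w$ by zero. Theorem \ref{known}(b) gives an entire map $H$ on
$Z$ with $\|H\|\ge e^w$. Let $H=\sum_{m\ge0}H_m$ be its homogeneous expansion. By the
Cauchy estimates near $0$ there is $C\ge1$ with $\|H_m(z)\|\le C^{m+1}$ for $\|z\|\le R$. Put
\[
\Lambda(z,t)=\sup_{m\ge0}\,\log^+\big(2^{m+1}(2C)^{(m+1)t}\|H_m(z)\|\big).
\]
Then (b) is clear, and (a) follows from $\|H\|\le\sup_m2^{m+1}\|H_m\|$. For any $z_0$ and
$s>0$, the map $H$ is bounded near the compact disc $\{\zeta z_0:|\zeta|\le s\}$. Hence
$\|H_m\|=O(s^{-m})$ uniformly near $z_0$. So locally only finitely many terms of the
supremum are nonzero. This gives continuity and (c).
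\end{proof}

\begin{proposition}\label{pshdom}
Plurisubharmonic domination holds in every pseudoconvex subset $\Omega$ of a separable
Banach space $X$.
\end{proposition}

\begin{proof}
Let $w$ be locally upper bounded on $\Omega$, and put $u(x)=\max\{-\log d(x),\|x\|\}$. For
$k\ge0$ the set $\{u\le k+1\}$ is closed in $X$. Restrict $w$ to it, extend by zero, and take
$\Lambda_k$ from Proposition \ref{peak} with $R=k+1$. The sum
$\sum_k\Lambda_k(x,u(x)-k)$ is locally finite on $\Omega$, continuous, and psh. Its $k$th
term is at least $w$ where $k\le u\le k+1$.
\end{proof}

The next statement answers, for the spaces in $\DD$, the extension question of
\cite[\S1]{P3}. The gluing by maxima follows \cite[\S4]{P3}. The use of a logarithmic pole
along $X$ is familiar from Demailly's construction of Stein neighborhoods \cite{D}.

\begin{proposition}\label{trace}
Let $X\in\DD$ be a closed subspace of a separable Banach space $Z$. Every pseudoconvex
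$\Omega\subset X$ has the form $\tilde\Omega\cap X$ with $\tilde\Omega\subset Z$ pseudoconvex.
\end{proposition}

\begin{proof}
If $X\in\DD_0$, take the preimage of $\Omega$ under a projection. Let $X\in\DD_\alpha$ and
assume the statement for smaller ordinals. It then holds for each $Y_N\times\C$. Renorm $Z$
so that its norm extends the norm chosen on $X$, and let $q(z)=\dist(z,X)$. The
Bartle--Graves theorem gives a continuous retraction $r\colon Z\to X$ with
$\|z-rz\|\le2q(z)$.

\emph{Step 1: extending $-\log d\circ P_N$.} The space $Y_N\cong X/\ker P_N$ is a closed
subspace of $Z/\ker P_N$. Apply the induction hypothesis to
$\{(y,t)\in Y_N\times\C:|t|<d(y)\}$ and pull the result back to $Z\times\C$. We get a
pseudoconvex $D\subset Z\times\C$ with
\[
D\cap(X\times\C)=\{(x,t):|t|<d(P_Nx)\}.
\]
Using the maximum norm, let $D'$ be the set of $(z,t)\in D$ whose distance from the
complement of $D$ exceeds $2q(z)$. It is pseudoconvex and has the same intersection with
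$X\times\C$. If $(z,t)\in D'$, then $(rz,t)\in D$. For $(z,0)\in D'$ let $e^{-\psi_N(z)}$ be
the radius of the largest disc $\{z\}\times\{|t|<s\}$ in $D'$. Then $\psi_N$ is psh and
$\psi_N(z)\ge-\log d(P_Nrz)$, with equality for $z\in P_N^{-1}(\Omega)\subset X$. Being upper
semicontinuous, $\psi_N$ is therefore continuous at the points of $P_N^{-1}(\Omega)$.

\emph{Step 2: shells.} For $x\in\Omega$ and $N\ge1$ let
\[
\theta_N(x)=\max\Big\{\frac{\|\ro_Nx\|}{d(x)},\frac1{Nd(x)},\frac{\|x\|}N\Big\},\qquad
C_N=\{\theta_{N+1}\le\tfrac12,\ \theta_N\ge e^{-4}\}.
\]
The continuous functions $\theta_N$ decrease to $0$, and $\theta_1\ge1$. The sets $C_N$ are
closed in $X$ and form a locally finite family in $\Omega$. Extend $\|\ro_N\cdot\|$ to a
continuous seminorm $p_N$ on $Z$, and consider the psh function
\[
u_N(z)=\max\{\psi_{N+1}(z)+\log p_N(z),\ \psi_{N+1}(z)-\log N,\ \log(\|z\|/N)\}.
\]
On $C_N$ we have $d/2\le d\circ P_{N+1}\le3d/2$. So $u_N$ is defined near $C_N$ and continuous
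at its points, and $|u_N-\log\theta_N|\le\log2$ on $C_N$. Also $\theta_N$ is bounded on $C_N$.
Hence there are a constant $b_N$ and an open set $G_N$, with
$C_N\subset G_N\subset r^{-1}(\Omega)$, on which
\begin{equation}\label{close}
|u_N-\log\theta_N\circ r|<1,\qquad u_N+2<b_N.
\end{equation}
The set $\omega=r^{-1}(\Omega)\setminus\bigcup_N(r^{-1}(C_N)\setminus G_N)$ is open, and
$\omega\cap X=\Omega$. For $x\in X$ let $\delta(x)=\min\{1,\dist(x,Z\setminus\omega)\}$.

\emph{Step 3: gluing.} Recursively choose locally upper bounded functions $w_N$ on $Z$, and
associated functions $\Lambda_N$ from Proposition \ref{peak} with $R=N$, so that
\[
w_N\ge\log\frac4{\delta\circ r}\ \text{ on the closed set }r^{-1}(C_N),\qquad
w_N\ge\Lambda_M(\cdot,b_M)\ \text{ for }M<N.
\]
Then $v_N(z)=\Lambda_N(z,u_N(z)+2)$ is psh on $G_N$. For $z\in\omega$ put
\[
J(z)=\{N:rz\in C_N\},\qquad \Psi(z)=\max_{N\in J(z)}v_N(z).
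\]
The finite set $J(z)$ contains the largest index $m=m(z)$ with $\theta_m(rz)>\frac12$. By
\eqref{close}, $u_m(z)+2>0$. Therefore
\begin{equation}\label{lower}
\Psi(z)\ge w_{m(z)}(z)\ge\log(4/\delta(rz)).
\end{equation}

We check that $\Psi$ is psh near any $z_0\in\omega$. For $z$ near $z_0$ we have
$J(z)\subset J(z_0)$, and $z\in G_N$ for all $N\in J(z_0)$. Let $N\in J(z_0)\setminus J(z)$.
If $\theta_N(rz)<e^{-4}$, then $u_N(z)+2<-1$, so $\|z\|\le N$ and $v_N(z)=0$. Otherwise
$\theta_{N+1}(rz)>\frac12$, so $m(z)>N$ and $v_N(z)\le\Lambda_N(z,b_N)\le w_{m(z)}(z)$. In both
cases $v_N(z)\le\Psi(z)$. Thus $\Psi=\max_{N\in J(z_0)}v_N$ near $z_0$.

\emph{Step 4.} Let $\tilde\Omega_k=\{z\in\omega:\Psi+\log q<0,\ \Psi<k\}$. By \eqref{lower},
every $z$ in the closure of this set satisfies $\delta(rz)\ge4e^{-k}$ and
$\|z-rz\|\le\delta(rz)/2$, and so lies in $\omega$. Thus $\tilde\Omega_k$ is a sublevel set of
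a function that is psh near its closure. Its finite dimensional slices are locally
pseudoconvex at every boundary point, so $\tilde\Omega_k$ is pseudoconvex. The increasing
union $\tilde\Omega=\bigcup\tilde\Omega_k$ is pseudoconvex, and it meets $X$ in $\Omega$.
\end{proof}

\begin{proposition}\label{holdom}
Holomorphic domination holds in every pseudoconvex subset $\Omega$ of a space $X\in\DD$.
\end{proposition}

\begin{proof}
Take $Z=W$ in Proposition \ref{trace}. As $\Omega$ is closed in $\tilde\Omega$, a locally upper
bounded function on $\Omega$ remains so when extended by zero to $\tilde\Omega$. Apply
Theorem \ref{known}(b) there.
\end{proof}

\section{COHESIVE SHEAVES AND LOCAL CRITERIA.}

This section recalls the definitions and supplies two ways of passing from local to
global statements.

As in \cite{LP}, an \emph{analytic sheaf} is a sheaf $S$ of $\OO$-modules with a chosen
submodule $\Hom(\OO^Z,S)$ of the sheaf of $\OO$-homomorphisms $\OO^Z\to S$, for each Banach
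space $Z$. The chosen homomorphisms are called \emph{analytic}. They must be stable under
composition with holomorphic operator functions, and for $Z=\C$ all homomorphisms are
analytic. If $S=\OO^E$ is the sheaf of sections of a bundle, the analytic homomorphisms
are the holomorphic bundle maps. A subsheaf inherits those with values in it.

A sequence of analytic homomorphisms over $\Omega$ is \emph{completely exact} if it becomes
exact on applying $\Gamma(U,\Hom(\OO^Z,-))$, for every pseudoconvex $U\subset\Omega$ and every
Banach space $Z$. A \emph{complete resolution} of $S$ is a completely exact sequence
$\cdots\to\OO^{Z_2}\to\OO^{Z_1}\to S\to0$. The sheaf $S$ is \emph{cohesive} if it has one near
each point.

The (S)-sheaves of \cite{P1} are the case in which $S$ carries locally convex topologies and
the analytic homomorphisms are the continuous ones. For this identification one needs
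that continuous homomorphisms $\OO^{Z_1}\to\OO^{Z_2}$ are holomorphic operator functions,
which is \cite[Prop.~3.1]{P1}. The basis serves in that proof only to approximate a function
$f$ with $f(0)=0$, on compact subsets of a ball, by such functions of finitely many linear
forms. The approximation property suffices for this: compose the Taylor polynomials of
$f$ with finite rank operators. From now on we treat cohesive sheaves only.

Two remarks on property (V) will be used. First, (V) passes to complemented subspaces, by
pulling bundles back along the projection and then restricting. Second, suppose that $H^1$
vanishes for all bundles over $U$. Then a bundle map $\phi\colon U\times Z\to E$ with local
holomorphic right inverses is a frame. Indeed, $\ker\phi$ is a bundle, and the differences of
the local right inverses form a cocycle in $\Hom(E,\ker\phi)$.

The proof of the next proposition resembles the nested ball argument of \cite{P2,P3}.

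\begin{proposition}\label{tree}
Let $X$ be separable, $\Omega\subset X$ nonempty and pseudoconvex, and $\PP$ a family of
pseudoconvex subsets of $\Omega$ with the following properties.

{\rm(i)} $\PP$ covers $\Omega$ and contains all pseudoconvex subsets of its members.

{\rm(ii)} If $U_1,U_2\in\PP$ and $U_1\cup U_2$ is pseudoconvex, then $U_1\cup U_2\in\PP$.

{\rm(iii)} $\PP$ is closed under unions of increasing sequences.

\noindent Then $\Omega\in\PP$.
\end{proposition}

\begin{proof}
Suppose not. By (iii), some $U=\{d>1/k\}$ is not in $\PP$. We construct convex hulls $K_n$ of
finite sets with
\[
K_n\subset K_{n+1}\subset K_n+2^{-n}B_X,\qquad U\cap(K_n+2^{-n}B_X)\notin\PP.
\]
Given $K_n$, take a dense sequence $(x_j)$ in $K_n+2^{-n}B_X$, and let $L_j$ be the convex hull
of $K_n$ and $x_1,\dots,x_j$. The increasing sets $L_j+2^{-n-1}B_X$ cover $K_n+2^{-n}B_X$. By (i)
and (iii), some $L_j$ can serve as $K_{n+1}$. We find $K_0$ in the same way from a dense sequence
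in $X$. The closure $K$ of $\bigcup K_n$ is compact, and $U\cap(K+\eps B_X)\notin\PP$ for every
$\eps>0$.

As $\overline U\subset\Omega$, there is $\eta>0$ with $U\cap(x+2\eta B_X)\in\PP$ for all $x\in K$.
By compactness there are real linear forms $\xi_1,\dots,\xi_m$ of norm one such that
$\max_j|\xi_j(x-x')|>\eta/2$ whenever $x,x'\in K$ and $\|x-x'\|\ge\eta$.

Start from $U\cap(K+\frac\eta8B_X)$ and cut it into two overlapping pieces by half-spaces
$\{\xi_j<b\}$ and $\{\xi_j>a\}$, $a<b$. By (ii), one piece is not in $\PP$. After finitely many
cuts we reach a pseudoconvex set $Q\notin\PP$ on which each $\xi_j$ oscillates by less than
$\eta/8$. If $x,x'\in K$ are within $\eta/8$ of points of $Q$, then $|\xi_j(x-x')|<\eta/2$ for all
$j$, so $\|x-x'\|<\eta$. Hence $Q\subset U\cap(x+2\eta B_X)$ for some $x\in K$, contradicting (i).
\end{proof}

\begin{proposition}\label{leray}
Let $X$ be separable with property {\rm(V)}, and $U\subset X$ pseudoconvex.

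{\rm(a)} $H^q(U,\OO^Z)=0$ for all $q\ge1$ and all Banach spaces $Z$.

{\rm(b)} Let $\UU=\{U_i\}_{i\ge1}$ be a covering of $U$ by pseudoconvex subsets. Let
$\cdots\to\OO^{Z_2}\to\OO^{Z_1}\to F\to0$ be a complex of sheaves on $U$ that is exact on sections
over every finite intersection of the $U_i$. Then it is exact on sections over $U$, and
$H^q(\UU,F)=0$ for $q\ge1$.
\end{proposition}

\begin{proof}
(a) We use induction on $q$. Given $c\in H^q(U,\OO^Z)$ with $q\ge2$, let $\PP$ consist of the
pseudoconvex subsets on which $c$ vanishes. Condition (i) is clear. Since $H^{q-1}$ vanishes on
pseudoconvex sets, (ii) follows from the Mayer--Vietoris sequence. Condition (iii) follows
because, for increasing open sets $Q_n$, the kernel of
$H^q(\bigcup Q_n)\to\varprojlim H^q(Q_n)$ is $\varprojlim^1H^{q-1}(Q_n)$. Now apply
Proposition \ref{tree}.

(b) Let $L$ be the complex of the $\OO^{Z_p}$, with $\OO^{Z_p}$ in degree $1-p$. Let $T$ be the
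total complex, formed with products, of the alternating \v Cech cochains of $\UU$ with values in
$L$. The map $T\to C^\bullet(\UU,F)$ is a quasi-isomorphism. Indeed, by the exactness hypothesis,
a primitive of a cocycle of its cone can be found successively in \v Cech degrees
$0,1,2,\dots$.

Let $v$ be a continuous psh majorant of $\min\{i:x\in U_i\}$, from Proposition \ref{pshdom}. The
pseudoconvex sets $Q_n=\{v<n\}$ increase to $U$, and $Q_n\subset U_1\cup\dots\cup U_n$. Let $T_n$ be
the analogue of $T$ for the finite covering $\{U_i\cap Q_n\}_{i\le n}$ of $Q_n$. By (a) and the
finiteness of this covering, $\Gamma(Q_n,L)\to T_n$ is a quasi-isomorphism.

We have $\Gamma(U,L)=\varprojlim\Gamma(Q_n,L)$ and $T=\varprojlim T_n$. In each degree both systems
have vanishing $\varprojlim^1$. This is because $\varprojlim^1$ commutes with products, and
$\varprojlim^1\OO^Z(V\cap Q_n)$ embeds in $H^1(V,\OO^Z)=0$ when $V$ is $U$ or a finite intersection
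of the $U_i$. So both systems give short exact sequences of complexes
$0\to\varprojlim\to\prod\to\prod\to0$. By the five lemma, $\Gamma(U,L)\to T$ is a
quasi-isomorphism. Hence so is $\Gamma(U,L)\to C^\bullet(\UU,F)$, which proves both assertions.
\end{proof}

\section{FROM BUNDLES TO SHEAVES.}

We now derive Theorems A and B from property (V). We use the following identity from
\cite[\S6]{P1}. If two homomorphisms $\phi,\psi$ with a common target satisfy $\psi=\phi a$ and
$\phi=\psi b$, then
\begin{equation}\label{matrix}
(\phi,0)\,g(a,b)=(0,\psi),\qquad\text{where}\quad
g(a,b)=\begin{pmatrix}1&a\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-b&1\end{pmatrix}.
\end{equation}
The matrix $g(a,b)$ is invertible for arbitrary $a$ and $b$.

\begin{theorem}\label{AB}
Let $X$ be separable with property {\rm(V)}, $\Omega\subset X$ pseudoconvex, and $S$ cohesive over
$\Omega$. Then $S$ has a complete resolution over $\Omega$, and $H^q(\Omega,S)=0$ for $q\ge1$.
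\end{theorem}

\begin{proof}
Let $\PP$ consist of the pseudoconvex subsets over which $S$ has a complete resolution. It
satisfies (i) of Proposition \ref{tree}. We check (ii) and (iii) together. Let $U=\bigcup U_k$ be
pseudoconvex, where the $U_k\in\PP$ are either two sets or an increasing sequence.

Let $\tau_k\colon\OO^{Z_k}\to S$ be the first map of a complete resolution over $U_k$. On
$U_k\cap U_{k+1}$ complete exactness gives holomorphic operator functions with
$\tau_{k+1}=\tau_ka_k$ and $\tau_k=\tau_{k+1}b_k$. Let $Z$ be the $\ell_1$-sum of the $Z_k$, with
coordinate projections $\pi_k$. Let $g_k$ act as $g(a_k,b_k)$ on $Z_k\oplus Z_{k+1}$ and as the
identity on the other summands. The products $g_k\cdots g_{l-1}$, $k<l$, are the transition
functions of a bundle $E\to U$. By \eqref{matrix}, the maps $\tau_k\pi_k$ fit together to a
homomorphism $\OO^E\to S$. Composing it with a frame of $E$, we obtain an analytic homomorphism
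$\tau\colon\OO^{Z'}\to S$ over $U$.

Over $U_k$ we have $\tau=\tau_k\pi$, where the operator function $\pi\colon U_k\to\Hom(Z',Z_k)$
has a holomorphic right inverse $j$. So $\OO^{Z'}\to S\to0$ is completely exact over $U_k$. With
$p=1-j\pi$, we have there
\[
\ker\tau=j(\ker\tau_k)\oplus p\,\OO^{Z'}.
\]
The first summand is completely resolved by the rest of the resolution over $U_k$. The second is
completely resolved by copies of $\OO^{Z'}$ with the maps $p$ and $1-p$ in alternation.

Thus $\ker\tau$, like $S$, has a complete resolution over every $U_k$, and the construction can be
repeated. We get a complex $\cdots\to\OO^{Z''}\to\OO^{Z'}\to S\to0$ over $U$ that is completely
exact over each $U_k$. For pseudoconvex $V\subset U$ and a Banach space $Y$, apply Proposition
\ref{leray}(b) to its image under $\Hom(\OO^Y,-)$ and to the covering $\{V\cap U_k\}$. It follows
that the complex is completely exact over $U$.

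By Proposition \ref{tree}, $\Omega\in\PP$. Proposition \ref{leray}(b) now gives $H^q(\UU,S)=0$ for
$q\ge1$ and every countable covering $\UU$ of $\Omega$ by balls. Such coverings are cofinal and
$\Omega$ is paracompact, so $H^q(\Omega,S)=0$.
\end{proof}

\begin{proposition}\label{extend}
Let $X,\Omega$ be as in Theorem \ref{AB}, $M\subset\Omega$ a closed split submanifold, and $Z$ a
Banach space. Then $I^Z$ is cohesive, and every holomorphic map $M\to Z$ extends holomorphically
to $\Omega$.
\end{proposition}

\begin{proof}
Cohesion is local and pseudoconvexity is a biholomorphic invariant. So for the first claim we may
take coordinates $(y,u)\in X'\times X''\cong X$ with $M=\{u=0\}$. Let $A_p$ be the Banach space of
bounded alternating $p$-linear maps from $X''$ to $Z$. Consider the Koszul complex
$\cdots\to\OO^{A_2}\to\OO^{A_1}\to I^Z\to0$, whose maps are the contraction $i_u$ with $u$.

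It is exact on sections over two kinds of convex open sets. On a set where some $\xi(u)$,
$\xi\in(X'')^*$, has no zeros, exterior multiplication by $\xi/\xi(u)$ is a contracting homotopy.
On a set $D\times sB_{X''}$, a cycle $f$ of degree $p\ge0$ equals
$i_u\int_0^1t^p(d_uf)(y,tu)\,dt$, by Cartan's formula.

These sets form a base of the topology that is closed under finite intersections. By Proposition
\ref{leray}(b), the complex is exact on sections over every pseudoconvex set. Applying
$\Hom(\OO^Y,-)$ merely replaces $Z$ by $\Hom(Y,Z)$, so the complex is a complete resolution.

Theorem \ref{AB} gives $H^1(\Omega,I^Z)=0$. Hence local extensions of a map $M\to Z$ can be
corrected so as to agree.
\end{proof}

\section{UNIFORM APPROXIMATION.}

The aim of this section is to deduce approximation from vanishing, in the spirit of the
Palamodov--Retakh criteria for projective limits. None of the functions below is assumed bounded.

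\begin{proposition}\label{ball}
If $G$ has property {\rm(V)}, there is $\mu\in(0,1)$ for which the following holds. For every
Banach space $Z$, all holomorphic maps $g\colon B_G\to\GL(Z)$ and $f\colon B_G\to Z$, and every
$\eps>0$, there is an entire map $\tilde f\colon G\to Z$ with $\|g\tilde f-f\|\le\eps$ on $\mu B_G$.
\end{proposition}

\begin{proof}
Suppose that no $\mu$ works. After rescaling the variable and $f$, we find for each $k\ge1$ a space
$Z_k$ and holomorphic maps $g_k\colon kB_G\to\GL(Z_k)$, $f_k\colon kB_G\to Z_k$, such that no entire
$\tilde f$ satisfies $\|g_k\tilde f-f_k\|\le k$ on $\frac1kB_G$.

Let $Z$ be the $\ell_\infty$-sum of the $Z_k$. We seek holomorphic maps
$s_l=(s_l^k)_k\colon lB_G\to Z$, $l\ge1$, such that on $lB_G$
\[
s_l^k=s_{l+1}^k\quad(k\ne l),\qquad s_l^l=g_ls_{l+1}^l-f_l.
\]
For each $l$ these equations express $s_l$ as an invertible affine function of $s_{l+1}$, depending
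holomorphically on the point. These functions and their finite composites define an affine bundle
over $G=\bigcup lB_G$. By (V) it has a holomorphic section, so the $s_l$ exist.

Fix $k$. The maps $s_l^k$ with $l>k$ define an entire map $\tilde f_k$, and
$g_k\tilde f_k-f_k=s_k^k=s_1^k$ on $B_G$. But $s_1$ is bounded near $0$. For large $k$ this
contradicts the choice of $g_k$ and $f_k$.
\end{proof}

We remove the constant $\mu$, and the restriction to balls, by Oka's device of passing to a graph.
Call a subset $A$ of an open set $U$ \emph{confined} in $U$ if $A$ is bounded and some holomorphic
map $H\colon U\to W$ is bounded on $A$ and satisfies $\|H(x)\|\to\infty$ at each boundary point of
$U$.

\begin{theorem}\label{runge}
Let $Y$ be separable, and suppose that $G=Y\times W\times W$ has property {\rm(V)}. Let $U\subset Y$ be
pseudoconvex, $h$ a holomorphic map from $U$ to a Banach space, $U_0=\{\|h\|<1\}$, and $A$ a set
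confined in $U$ with $\sup_A\|h\|<1$. Let $E\to U$ be a bundle and $\phi\colon U_0\times Z\to E$ any
frame over $U_0$.

Then for each holomorphic section $\sigma$ of $E$ over $U_0$ and each $\eps>0$ there are a holomorphic
section $\tilde\sigma$ of $E$ over $U$ and a holomorphic map $e\colon U_0\to Z$ with
\[
\tilde\sigma=\sigma+\phi e\ \text{ on }U_0,\qquad\|e\|\le\eps\ \text{ on }A.
\]
\end{theorem}

\begin{proof}
Give $G$ the maximum norm, and take $\mu$ from Proposition \ref{ball}. We may assume that $h$ has
values in the algebra $W$, so that $\|h^n\|=\|h\|^n$. With $H$ as in the definition above, put
\[
\iota(x)=(\eta x,\ \eta H(x),\ h(x)^n)\in G.
\]
For small $\eta>0$ and large $n$ we have $\iota(A)\subset\mu B_G$. The graph $\iota(U_0)$ is a split
submanifold of $G_0=Y\times W\times B_W$. It is closed in $G_0$ because $\|H\|\to\infty$ at the boundary
of $U$.

As $Y$ has (V), there is a frame $\psi\colon U\times Z'\to E$. Using right inverses, write
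$\psi=\phi a$, $\phi=\psi b$, and $\sigma=\phi f$ on $U_0$. Proposition \ref{extend} gives holomorphic
maps $a',b',f'$ on $G_0\supset B_G$ whose composites with $\iota$ are $a,b,f$. By Proposition \ref{ball}
there is an entire map $F=(F_1,F_2)\colon G\to Z\oplus Z'$ with
\[
\|g(a',b')F-(f',0)\|\le\eps\quad\text{on }\mu B_G.
\]
Let $\tilde\sigma=\psi\,(F_2\circ\iota)$, and let $e$ be the first component of
$g(a,b)(F\circ\iota)-(f,0)$. Then $\|e\|\le\eps$ on $A$. By \eqref{matrix},
$\tilde\sigma=(\phi,0)\,g(a,b)(F\circ\iota)=\phi(f+e)$ on $U_0$.
\end{proof}

\section{EXHAUSTION.}

This section carries out the induction step.

\begin{theorem}\label{step}
Let $X\in\DD$ have a Schauder decomposition such that $Y_N\times\C\times W\times W$ has property
{\rm(V)} for every $N$. Then $X$ has property {\rm(V)}.
\end{theorem}

Fix a pseudoconvex $\Omega\subset X$, a bundle $E\to\Omega$, and a class in $H^1(\Omega,\OO^E)$.
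Represent the class by a holomorphic affine bundle $\TT$ modelled on $E$. We shall construct a
holomorphic section of $\TT$, and a bundle map $\Omega\times Z\to E$ with local holomorphic right
inverses. Since $E$ and $\TT$ are arbitrary, this proves (V), by the second remark in \S4.

Using a partition of unity, choose a continuous section $s_*$ of $\TT$, and norms on the fibers of $E$
for which local trivializations and their inverses are locally bounded. The size of a section $s$ of
$\TT$ will mean $\|s-s_*\|$. Call a ball in $\Omega$ \emph{tame} if over it $\TT$ has a bounded
holomorphic section and $E$ has a holomorphic trivialization that is bounded along with its inverse.
Every point is the center of a tame ball. Two applications of Proposition \ref{holdom} give holomorphic
maps $H_1,H_2\colon\Omega\to W$ of norm at least $1$ such that the ball of center $x$ and radius
$2/\|H_1(x)\|$ is tame for all $x\in\Omega$, and
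\begin{equation}\label{scales}
\|x'-x\|\le1/\|H_2(x)\|\quad\Longrightarrow\quad
x'\in\Omega\ \text{ and }\ 4\|H_1(x')\|\le\|H_2(x)\|.
\end{equation}

Let $B^N$ be the open unit ball of $\ker P_N$, and consider the pseudoconvex set
\[
D_N=\{(z,\la)\in(\Omega\cap Y_N)\times\C:|\la|\,\|H_1(z)\|<1\}.
\]
Let $O\subset D_N$ be open and stable under $\la\mapsto t\la$ for $|t|\le1$. Its \emph{tube} is the
open set
\[
[O]=\{z+\la y:(z,\la)\in O,\ y\in B^N\}\subset\Omega.
\]
Put $\Omega_N=[D_N]$. A holomorphic section $\sigma$ over $[O]$ is \emph{$N$-bounded} if
$\sup_{y\in B^N}\|\sigma(z+\la y)\|$ is locally bounded on $O$.

Let $F$ be a bundle $\Hom(E_1,E_2)$, where each $E_i$ is $E$ or trivial. Define $\hat F\to D_N$ by taking
as fiber at $(z,\la)$ the bounded holomorphic sections $B^N\ni y\mapsto F_{z+\la y}$, with the supremum
norm. Cover $\Omega\cap Y_N$ by open sets $V_i$ so small that, for $O_i=\{(z,\la)\in D_N:z\in V_i\}$, the
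tube $[O_i]$ lies in a tame ball. The bounded trivializations on these balls trivialize $\hat F$ over the
$O_i$. The transition functions are holomorphic, because a bounded holomorphic function on $O\times B^N$
is a holomorphic map of $O$ into the space of bounded holomorphic functions on $B^N$. So $\hat F$ is a
bundle.

An $N$-bounded section $\sigma$ of $F$ over $[O]$ gives a holomorphic section $\hat\sigma$ of $\hat F$ over
$O$. Conversely, for a holomorphic section $\Sigma$ of $\hat F$ over $O$ and $v\in\ker P_N$, put
\begin{equation}\label{average}
\Sigma^\#(z+v)=\frac1{2\pi i}\int_{|\la|=r}\Sigma(z,\la)(v/\la)\,\frac{d\la}\la,
\qquad r>\|v\|,\quad(z,r)\in O.
\end{equation}
The integrand takes values in the fixed fiber $F_{z+v}$ and is holomorphic in $\la$, so the choice of $r$
is immaterial. The section $\Sigma^\#$ is holomorphic and $N$-bounded on $[O]$, and averaging preserves
bounds. Also $(\hat\sigma)^\#=\sigma$, and $(\hat\phi\Sigma)^\#=\phi\,\Sigma^\#$ for an $N$-bounded bundle
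map $\phi$.

\begin{proposition}\label{fresh}
Over each $\Omega_N$ there are an $N$-bounded section $t_N$ of $\TT$ and an $N$-bounded frame
$\psi_N\colon\Omega_N\times Z_N\to E$ with an $N$-bounded right inverse.
\end{proposition}

\begin{proof}
Take bounded holomorphic sections $s_i$ of $\TT$ over $[O_i]$. As $Y_N\times\C$ has (V), we can write
$\widehat{s_j-s_i}=\Sigma_j-\Sigma_i$ with sections $\Sigma_i$ of $\hat E$ over $O_i$. The sections
$s_i-\Sigma_i^\#$ fit together to $t_N$.

For the frame we construct a radial connection. Let $\mathcal E$ be the vector field
$(\mathcal Ef)(z+v)=\frac d{dt}f(z+tv)|_{t=1}$. Let $\tau_i$ be the bounded trivialization of $E$ over
$[O_i]$, and $\nabla_i=\tau_i\mathcal E\tau_i^{-1}$. The differences $\gamma_{ij}=\nabla_i-\nabla_j$ form a
cocycle in $\End E$. In the trivialization $\tau_j$ we have
$\hat\gamma_{ij}=\la\,\hat g^{-1}\partial_\la\hat g$, where $g=\tau_i^{-1}\tau_j$. Thus
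$\hat\gamma_{ij}/\la$ is a holomorphic cocycle in $\widehat{\End E}$. Write it as $\Gamma_j-\Gamma_i$ and put
$\gamma_i=(\la\Gamma_i)^\#$. Then $\nabla=\nabla_i+\gamma_i$ does not depend on $i$.

In the trivialization $\tau_i$, transport by $\nabla$ along $z+tv$, $0\le t\le1$, is governed by
\[
\Pi'(t)=-t^{-1}\gamma_i(z+tv)\,\Pi(t),\qquad\Pi(0)=1.
\]
Let $r>\|v\|$ and $(z,r)\in O_i$. Formula \eqref{average} with radius $|t|r$ shows that, for $0<|t|\le1$, the
coefficient has norm at most $r\sup_{|\la|\le r}\|\Gamma_i(z,\la)\|$. So its singularity at $t=0$ is
removable. We obtain isomorphisms $\Pi(1)\colon E_z\to E_{z+v}$, holomorphic in $z+v$. By Gronwall's
inequality they and their inverses are $N$-bounded. Composing them with a frame of $E$ over
$\Omega\cap Y_N$ gives $\psi_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{step}]
\emph{The sets on which we approximate.} On $D_{N+1}$ consider the holomorphic map
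\[
h_N(z,\la)=\big(H_2(z)\otimes\ro_Nz,\ \la H_2(z),\ z/N,\ H_2(z)/N\big),
\]
with the maximum norm. Its first entry lies in $C([0,1],X)$ and has norm $\|H_2(z)\|\,\|\ro_Nz\|$. Let
$O_N(t)=\{\|h_N\|<t\}\subset D_{N+1}$ and $A_N=[O_N(\frac12)]$. We need three facts.

(1) If $(z,\la)\in O_N(1)$, then \eqref{scales} gives $P_Nz\in\Omega$ and
\[
(\|\ro_Nz\|+|\la|)\,\|H_1(P_Nz)\|<\tfrac12.
\]
Since $z+\la y=P_Nz+(\ro_Nz+\la y)$, it follows that $[O_N(1)]\subset\Omega_N$, and that an $N$-bounded
section over $\Omega_N$ is $(N+1)$-bounded over $[O_N(1)]$.

(2) The set $O_N(1)$ is confined in $D_{N+1}$. Indeed, the holomorphic map
\[
(z,\la)\mapsto\big(H_1(z),\ (1-e^{i\vartheta}\la H_1(z))^{-1}\big)\in W\times C([0,2\pi],W)
\]
has norm $\max\{\|H_1(z)\|,(1-|\la|\,\|H_1(z)\|)^{-1}\}$. This tends to infinity at the boundary of
$D_{N+1}$. It is bounded on the bounded set $O_N(1)$, as $4\|H_1\|\le\|H_2\|$.

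(3) Every $x\in\Omega$ has a neighborhood that lies in $A_N$ for all large $N$. To see this, choose $r,C>0$
with $rC<\frac12$ such that $x+rB_X\subset\Omega$ and $\|H_2\|\le C$ there. Let $\|x'-x\|<r/4$, and let $N$ be
so large that $\|\ro_Nx\|<r/4$ and $N>2\max\{C,\|x\|+r\}$. Then $z=P_{N+1}x'$ satisfies $\|z-x\|<r$,
$\|\ro_Nz\|<r$, and $\|x'-z\|<r$. Hence $(z,r)\in O_N(\frac12)$ and $x'\in A_N$.

\emph{The recursion.} Let $Z$ be the $\ell_1$-sum of the spaces $Z_N$ of Proposition \ref{fresh}, and
$Z^N=Z_1\oplus\dots\oplus Z_N$. Over $\Omega_N$ we construct an $N$-bounded section $s_N$ of $\TT$ and an
$N$-bounded frame $\phi_N\colon\Omega_N\times Z^N\to E$ with an $N$-bounded right inverse $\chi_N$. We extend
$\phi_N$ by zero to the other summands of $Z$, and require that on $A_N$
\begin{equation}\label{recursion}
\phi_{N+1}=\phi_N(1+e_N),\qquad s_{N+1}=s_N+\phi_Nf_N,
\end{equation}
where $e_N\colon A_N\to\End Z$ and $f_N\colon A_N\to Z$ are holomorphic of norm at most $2^{-N}$.

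Start with $s_1=t_1$ and $\phi_1=\psi_1$. Given $s_N$ and $\phi_N$, let $\eps=2^{-N-1}$. Hats and averages now
refer to the index $N+1$. By (1), for any Banach space $Z'$, composition with $\hat\phi_N$ is a frame of
$\widehat{\Hom(Z',E)}$ over $O_N(1)$. By (2), Theorem \ref{runge} applies to it with $U=D_{N+1}$, $h=h_N$, and
$A=O_N(\frac34)$. After averaging we obtain the following.

\smallskip
$(*)$ Let $\sigma$ be an $(N+1)$-bounded section of $\Hom(Z',E)$ over $[O_N(1)]$. Then $\sigma+\phi_Ne$ extends
to an $(N+1)$-bounded section over $\Omega_{N+1}$, for some holomorphic $e\colon[O_N(1)]\to\Hom(Z',Z^N)$ with
$\|e\|\le\eps$ on $[O_N(\frac34)]$.
\smallskip

Apply $(*)$ with $Z'=\C$ to $t_{N+1}-s_N$, and subtract the resulting extension from $t_{N+1}$. This gives
$s_{N+1}$, with $f_N=-e$.

Next apply $(*)$ to $\sigma=\phi_N$. We get an $(N+1)$-bounded map $\phi'\colon\Omega_{N+1}\times Z^N\to E$ such
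that $\phi'=\phi_N(1+e)$ and $\|e\|\le\eps$ on $[O_N(\frac34)]$. On this tube $\psi_{N+1}=\phi'a$, where
$a=(1+e)^{-1}\chi_N\psi_{N+1}$ is $(N+1)$-bounded. Apply Theorem \ref{runge} to $\hat a$, as a section of a
trivial bundle with the identity frame, with $h=\frac43h_N$ and $A=O_N(\frac12)$. Averaging gives an
$(N+1)$-bounded map $\tilde a\colon\Omega_{N+1}\to\Hom(Z_{N+1},Z^N)$ with $\|a-\tilde a\|\le\eps$ on $A_N$. Define
\[
\phi_{N+1}=(\phi',\ \psi_{N+1}-\phi'\tilde a)\quad\text{on }Z^N\oplus Z_{N+1}.
\]
If $\chi$ is the $(N+1)$-bounded right inverse of $\psi_{N+1}$, then $(\tilde a\chi,\chi)$ is an $(N+1)$-bounded
right inverse of $\phi_{N+1}$. Equation \eqref{recursion} holds with $e_N$ equal to $e$ on $Z^N$, to
$(1+e)(a-\tilde a)$ on $Z_{N+1}$, and to zero on the other summands. As $Z$ is an $\ell_1$-sum,
$\|e_N\|\le2\eps$.

\emph{The limit.} Let $V$ be an open set contained in $A_N$ for all $N\ge M$. By (3), such sets cover $\Omega$.
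On $V$ the product $(1+e_M)(1+e_{M+1})\cdots$ converges uniformly to a holomorphic map $g\colon V\to\GL(Z)$.
Hence $\phi=\lim\phi_N$ is a holomorphic bundle map $\Omega\times Z\to E$. On $V$ it equals $\phi_Mg$, and has
the right inverse $g^{-1}\chi_M$. Likewise, on $V$,
\[
\lim s_N=s_M+\phi_M\sum_{N\ge M}(1+e_M)\cdots(1+e_{N-1})f_N,
\]
and the series converges uniformly. So $\lim s_N$ is a holomorphic section of $\TT$ over $\Omega$.
\end{proof}

\section{THE PROOFS OF THEOREMS \ref{main}, \ref{general}, AND \ref{geom}.}

It remains to assemble the preceding results.

\begin{proof}[Proof of Theorem \ref{general}]
Part (a) is Proposition \ref{pshdom}. If $X$ has (V), then Theorem \ref{AB} gives conclusions (a) and (c) of
Theorem \ref{main}. Conclusion (b) follows with $K=\ker(\OO^{Z_1}\to S)$, which is completely resolved by the
remaining terms.

Conversely, assume these conclusions, and let $E\to U$ be a bundle over a pseudoconvex set. The sheaf $\OO^E$ is
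cohesive, so $H^1(U,\OO^E)=0$. The first map of a complete resolution is a bundle map $U\times Z_1\to E$. Local
trivializations of $E$ lift through it, by complete exactness. So it has local right inverses, and is a frame.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We show by induction that every $X\in\DD_\alpha$ has (V). Spaces with a basis have (V), by Theorems
\ref{known}(a) and \ref{general}(b). The members of $\DD_1$ are complemented in such spaces \cite{Pe}, so they
have (V) too.

Let $\alpha\ge2$, and decompose $X$ as in the definition of $\DD_\alpha$. Each space
$Y_N\times\C\times W\times W$ lies in some $\DD_\beta$ with $1\le\beta<\alpha$, and so has (V). By Theorem
\ref{step}, $X$ has (V).

By Proposition \ref{structure}, every separable space with the strict approximation property has (V). Now apply
Theorem \ref{general}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{geom}]
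As $X$ has (V), parts (a) and (b) follow from Proposition \ref{extend} and Theorem \ref{AB}. For (c), the first
map of a complete resolution of $I^{\C}$ is a holomorphic map $\Omega\to Z_1^*$. It vanishes on $M$. It vanishes
nowhere else, since off $M$ its image contains the germ $1$.
\end{proof}

\section{APPLICATIONS.}

We list some spaces to which Theorems \ref{main} and \ref{geom} apply. Real spaces are to be complexified, which
preserves both the strict approximation property and the failure of the bounded one.

\begin{proposition}\label{examples}
The following spaces have the strict approximation property.

{\rm(a)} Any space with a Schauder decomposition whose summands are separable and have this property. In
particular, any countable $c_0$-sum or $\ell_p$-sum, $1\le p<\infty$, of arbitrarily renormed spaces with bases.

{\rm(b)} The Lipschitz-free space over a countable uniformly discrete metric space.
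\end{proposition}

\begin{proof}
(a) By Proposition \ref{structure} each $P_N$ factors through a member of $\DD$, and so lies in $\mathcal A(X)$.
Also $P_N\to1$ pointwise.

(b) We follow the idea of Kalton's proof of the approximation property for these spaces \cite{K}. Let $|m|$ be
the distance from $m$ to the base point, and $c_n(m)=\min\{1,\max\{0,2-|m|/n\}\}$. Multiplication by $c_n$ has
norm at most $3$ on the Lipschitz functions vanishing at the base point. So $T_n\delta_m=c_n(m)\delta_m$ defines
uniformly bounded operators on the free space, and they tend to $1$ pointwise. Each $T_n$ factors through the
free space over a bounded uniformly discrete set, which is finite dimensional or isomorphic to $\ell_1$. Apply
Proposition \ref{structure}.
\end{proof}

Both families contain spaces without the bounded approximation property. Family (a) contains the space of Figiel
and Johnson \cite{FJ}, and the $c_0$-sum of renormings of $\ell_1$ in \cite{Ma}. For (b) an example is given in
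the preprint \cite{O}.

\section{DISCUSSION.}

We close with two comments on the method and its limits.

The known proofs for spaces with a basis exhaust $\Omega$ by tubes over finite dimensional sets. Compactness then
provides bounds, and only bounded functions have to be approximated. With infinite dimensional summands there are
no such bounds. Uniform approximation of unbounded functions has been studied in its own right, and the published
results use unconditional expansions; see \cite{Me}. Theorem \ref{runge} obtains it from vanishing instead. It
requires only $\sup_A\|h\|<1$, with no constant depending on the space. This is why the approximation constants of
the summands may grow arbitrarily fast.

One would like to have Theorem \ref{main} for every separable space with the ordinary approximation property. We
have neither proved nor disproved this. Our induction uses, at each stage, bounded remainders $\ro_N$ that tend to
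zero pointwise, and the ordinary approximation property does not provide such a sequence directly. By Theorem
\ref{general}, domination by psh functions is no obstacle, and the question is exactly whether these spaces have
property (V).

\end{document}
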